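\documentclass[reqno]{amsart}

\usepackage{amsmath,amssymb,amsthm,enumerate}
\usepackage[all]{xy}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{lem}{Lemma}[section]
\newtheorem{prop}[lem]{Proposition}
\newtheorem{intthm}{Theorem}
\renewcommand{\theintthm}{\Alph{intthm}}

\theoremstyle{definition}
\newtheorem{defn}[lem]{Definition}
\newtheorem{ex}[lem]{Example}
\newtheorem{disc}[lem]{Remark}
\newtheorem{fact}[lem]{Fact}
\newtheorem{constr}[lem]{Construction}
\newtheorem{para}[lem]{}
\newtheorem*{convention*}{Convention}

\newcommand{\pd}{\operatorname{pd}}
\newcommand{\edim}{\operatorname{edim}}
\newcommand{\Ker}{\operatorname{Ker}}
\newcommand{\Ext}{\operatorname{Ext}}
\newcommand{\RHom}{\mathbf{R}\!\operatorname{Hom}}
\newcommand{\cidim}{\mathrm{CI}\text{-}\!\dim}
\newcommand{\m}{\mathfrak{m}}
\newcommand{\n}{\mathfrak{n}}
\newcommand{\fa}{\mathfrak{a}}
\newcommand{\fb}{\mathfrak{b}}
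\newcommand{\fc}{\mathfrak{c}}
\newcommand{\fw}{\mathfrak{w}}
\newcommand{\wti}{\widetilde}
\newcommand{\comp}{\widehat}
\newcommand{\ol}{\overline}
\newcommand{\vf}{\varphi}
\newcommand{\Up}{\Upsilon}
\newcommand{\from}{\leftarrow}
\newcommand{\power}[2]{#1[\![#2]\!]}
\renewcommand{\geq}{\geqslant}
\renewcommand{\leq}{\leqslant}
\numberwithin{equation}{lem}

\begin{document}

\title[Cohen factorizations: exact criteria]{Cohen Factorizations: Exact Criteria for Weak Functoriality, and a Counterexample for CI-dimension}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine when commutative squares of local ring homomorphisms admit compatible Cohen factorizations. For each set of sides whose factorizations are prescribed in advance, we give a necessary and sufficient condition on the residue fields. This replaces the separability hypotheses of Nasseh and Sather-Wagstaff with optimal ones, and it yields a square that has no compatible factorizations at all. We also remove separability from their transfer theorem for properties of homomorphisms. Finally, we answer their question on short exact sequences: over an artinian local ring, the direct sum of two modules of CI-dimension zero can have infinite CI-dimension.
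\end{abstract}

\maketitle

\section{Introduction}\label{sec1}

\begin{convention*}
Rings are commutative and noetherian, and homomorphisms between local rings are local. The maximal ideal and residue field of a local ring $A$ are $\m_A$ and $k_A$. The ring called $R$ has maximal ideal $\m$ and residue field $k$. We write $\Omega_A$ for $\Omega_{A/\mathbb Z}$.
\end{convention*}

Avramov, Foxby, and Herzog~\cite{AFH} proved that every local homomorphism with complete target has a Cohen factorization. (Section~\ref{sec2} recalls the terminology.) These factorizations are not unique, so one wants to know whether they can be fitted to a commutative diagram. The basic case is a square of local rings, with $\wti S$ complete, as on the left below.
\begin{equation}\label{eqsq}\tag{A.1}
\begin{split}
\xymatrix{
(R,k)\ar[r]^{\vf}\ar[d]_{\alpha}&(S,l)\ar[d]^{\beta}\\
(\wti R,\wti k)\ar[r]^{\wti\vf}&(\wti S,L)}
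\qquad\qquad
\xymatrix@R=6mm{
R\ar[r]\ar[d]&R'\ar[r]\ar[d]&S\ar[d]\\
R''\ar[r]\ar[d]&T\ar[r]\ar[d]&S'\ar[d]\\
\wti R\ar[r]&\wti R'\ar[r]&\wti S}
\end{split}
\end{equation}
A \emph{grid} over the square is a commutative diagram as on the right, in which all rows and columns are regular factorizations, the outer ones factor $\vf,\alpha,\wti\vf,\beta$, and the rings $T,S',\wti R'$ are complete. It is a \emph{Cohen grid} if $R'$ and $R''$ are complete too.

Two Cohen factorizations of a single map always have a common refinement~\cite[(1.2)]{AFH}, and a chain of maps of complete rings can always be factored compatibly; see~\cite[5.9]{IS} and~\cite{An}. For squares, the best result known to us is the weak functoriality theorem of Nasseh and Sather-Wagstaff~\cite[Theorem A]{NS}. It says that any factorizations of the four sides extend to a grid, provided that both extensions $k\to\wti k\to L$ are separable. They show by example that this hypothesis cannot simply be deleted.

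In Section~\ref{sec3} we find the exact hypothesis, for every choice of the sides to be prescribed. It involves two subspaces of $\Omega_k\otimes_kL$, namely the modules of imperfection
$$\Up_\vf=\Ker(\Omega_k\otimes_kL\to\Omega_l\otimes_lL),\qquad
\Up_\alpha=\Ker(\Omega_k\otimes_kL\to\Omega_{\wti k}\otimes_{\wti k}L).$$
Here is our main result, which is proved in~\ref{proofA}.

\begin{intthm}\label{thmA}
Fix a commutative square of fields $k\to l\to L$, $k\to\wti k\to L$, and a set of sides $\Sigma\subseteq\{\vf,\alpha,\wti\vf,\beta\}$. The following conditions are equivalent.
\begin{enumerate}[\rm(i)]
\item For every square~\eqref{eqsq} of complete local rings with this square of residue fields, any Cohen factorizations of the maps in $\Sigma$ extend to a Cohen grid.
\item The following three statements hold.
\begin{enumerate}[\rm(1)]
\item $\Up_\vf\cap\Up_\alpha$ is finite-dimensional, and it is zero if $\vf\in\Sigma$ or $\alpha\in\Sigma$.
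\item If $\wti\vf\in\Sigma$, then $\Up_\vf$ is finite-dimensional, and it is zero if also $\vf\in\Sigma$.
\item If $\beta\in\Sigma$, then $\Up_\alpha$ is finite-dimensional, and it is zero if also $\alpha\in\Sigma$.
\end{enumerate}
\end{enumerate}
When {\rm(ii)} holds, a grid exists more generally if only $\wti S$ and the targets of the maps outside $\Sigma$ are complete, and any prescribed factorizations of $\vf$ and $\alpha$ are only regular factorizations.
\end{intthm}

Three of the sixteen cases deserve mention.
\begin{itemize}
\item If all four sides are prescribed, the condition is that $k\to l$ and $k\to\wti k$ are separable. The hypothesis of~\cite{NS} implies this. Nothing needs to be assumed about $L$.
\item If $\wti\vf$ and $\beta$ are prescribed, the condition is that $\Up_\vf$ and $\Up_\alpha$ are finite-dimensional. This holds if $l$ and $\wti k$ are finitely generated over $k$. It holds for all extensions if $k$ has characteristic $p>0$ and $[k:k^p]<\infty$.
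\item If nothing is prescribed, the condition is that $\Up_\vf\cap\Up_\alpha$ is finite-dimensional. So weak functoriality is false without hypotheses, even in its weakest form; see Example~\ref{exnone}.
\end{itemize}
Proposition~\ref{propmin} gives the corresponding exact criterion for grids of minimal factorizations.

Section~\ref{sec4} is about the transfer theorem~\cite[Theorem B]{NS}, which assumes that $k\to\wti k\to L$ are separable. We show in~\ref{proofB} that this is unnecessary, by a short argument from known results. The complete intersection case is due to Majadas and Sharif, and the others were left open; see~\cite[Remark 4.10]{NS}.

\begin{intthm}\label{thmB}
Consider a square~\eqref{eqsq}, with $\wti S$ not necessarily complete, in which $\alpha$ and $\beta$ are weakly regular. Then $\vf$ is complete intersection, Gorenstein, quasi-Gorenstein, Cohen-Macaulay, or quasi-Cohen-Macaulay if and only if $\wti\vf$ has the same property.
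\end{intthm}

Section~\ref{sec5} treats the CI-dimension of Avramov, Gasharov, and Peeva~\cite{AGP}. The third theorem of~\cite{NS} merges the flat parts of two quasi-deformations under suitable hypotheses. Its purpose is to approach the question whether finite CI-dimension has the two-out-of-three property in short exact sequences~\cite[Remark 5.1]{NS}. The answer is no, even for split sequences; the proof is in~\ref{proofC}.

\begin{intthm}\label{thmC}
For every field $k$ there are an artinian local $k$-algebra $R$ and elements $x,y\in\m$ such that
$$\cidim_R(R/xR)=0=\cidim_R(R/yR)\quad\text{and}\quad\cidim_R(R/xR\oplus R/yR)=\infty.$$
\end{intthm}

\section{Background}\label{sec2}

\subsection*{Factorizations}

\begin{defn}
A local homomorphism $A\to B$ is \emph{weakly regular} if it is flat and $B/\m_AB$ is regular. A \emph{regular factorization} of a local homomorphism $A\to B$ expresses it as a weakly regular map $A\to A'$ followed by a surjection $A'\to B$. It is a \emph{Cohen factorization} if $A'$ is complete. It is \emph{minimal} if $\edim(A'/\m_AA')=\edim(B/\m_AB)$.
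\end{defn}

\begin{fact}\label{factAFH}
\begin{enumerate}[(a)]
\item Compositions of weakly regular maps are weakly regular~\cite[5.9]{IS}. Completion maps are weakly regular. If $A\to B$ is weakly regular, then so are $\comp A\to\comp B$ and $A/I\to B/IB$ for $I\subseteq\m_A$.
\item A local homomorphism with complete target has a minimal Cohen factorization~\cite[(1.1), (1.5)]{AFH}.
\item Let $A\to\ol A$ be surjective, and let $\ol A\to B$ be weakly regular with $B$ complete. A minimal Cohen factorization $A\to A'\to B$ satisfies $A'\otimes_A\ol A\cong B$; see the proof of~\cite[(1.6)]{AFH}.
\item If $B\to D\from C$ are surjections of complete local rings, then $B\times_DC$ is a complete local ring that surjects onto $B$ and $C$; see~\cite[(19.3.2.1)]{EGA4}.
\end{enumerate}
\end{fact}

\subsection*{Differentials}

\begin{defn}
Fix a field $L$ of characteristic $p\geq0$, and set $Z=\mathbb Z_{(p)}$, so that $Z=\mathbb Q$ if $p=0$. We consider local rings equipped with local homomorphisms to $L$, and maps compatible with these. All such rings are local $Z$-algebras. Set
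$$E(A)=\Omega_A\otimes_AL.$$
For an $L$-vector space $U$, we identify derivations $A\to U$ with linear maps $E(A)\to U$. For a local $R$-algebra $A$, set
\begin{gather*}
V_R(A)=\bigl(\m_A/(\m_A^2+\m A)\bigr)\otimes_{k_A}L,\qquad V(A)=V_Z(A),\\
N(A)=\Ker\bigl(E(k)\to E(A/\m A)\bigr),\qquad \Up(A)=\Ker\bigl(E(k)\to E(k_A)\bigr).
\end{gather*}
The spaces $N(A)\subseteq\Up(A)$ depend only on the $k$-algebra $A/\m A$, and completion does not change them.
\end{defn}

\begin{fact}\label{factdiff}
Let $A$ and $B$ be local $R$-algebras.
\begin{enumerate}[(a)]
\item There is a natural exact sequence $0\to V(A)\to E(A)\to E(k_A)\to0$. Indeed, no term changes on passing to $A/(\m_A^2+pA)$, and a coefficient field of this ring splits the sequence. Applying this to $A/\m A$ shows that $N(A)$ has finite codimension in $\Up(A)$.
\item The space $\Up(A)$ is zero if and only if $k\to k_A$ is separable. It is finite-dimensional if this extension is finitely generated. See~\cite[26.6, 26.10]{Mat}.
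\item Assume that $R\to A$ is weakly regular and $N(A)=0$. Then $A$ is formally smooth over $R$ in the $\m_A$-adic topology~\cite[$0_{\rm IV}$, (22.5.8), (19.7.1)]{EGA1}. Hence, if $B\to\ol B$ is a surjection of complete local $R$-algebras, every local $R$-algebra map $A\to\ol B$ lifts to $B$; see~\cite[$0_{\rm IV}$, (19.3.11)]{EGA1}. The condition $N(A)=0$ is automatic if $k$ is a prime field, as when $R=Z$.
\item Let $g\colon A\to B$ be an $R$-algebra map. If $g$ is weakly regular, then $V_R(g)$ is injective, by~\cite[Lemma 3.1]{NS} applied modulo $\m$. The converse holds if $A$ and $B$ are weakly regular over $R$. Indeed, a regular system of parameters of $A/\m A$ then maps to part of one for $B/\m B$. So $g$ is weakly regular modulo $\m$, and it is flat by the fiberwise criterion.
\end{enumerate}
\end{fact}

\subsection*{Homological Notions}

\begin{fact}\label{factP}
Let $\vf\colon R\to S$ be local, let $R\to R'\to\comp S$ be \emph{any} Cohen factorization of $R\to\comp S$, and set $D=\RHom_{R'}(\comp S,R')$.
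\begin{enumerate}[(a)]
\item The map $\vf$ is complete intersection if and only if $\Ker(R'\to\comp S)$ is generated by a regular sequence~\cite[(3.3)]{Av}.
\item It is quasi-Cohen-Macaulay if and only if $\comp S$ has finite G-dimension over $R'$ and $D$ has just one nonzero homology module. It is quasi-Gorenstein if and only if, in addition, this module is isomorphic to $\comp S$. See~\cite[(6.7)]{AF}, \cite{Fr}, and~\cite[3.2]{IS}.
\item It is Cohen-Macaulay (Gorenstein) if and only if it is quasi-Cohen-Macaulay (quasi-Gorenstein) and $\pd_{R'}(\comp S)<\infty$; see~\cite[(3.2), (3.3)]{AFH} and~\cite{AF}.
\end{enumerate}
\end{fact}

\begin{defn}[\cite{AGP}]
A \emph{quasi-deformation} $R\to R'\from Q$ consists of a flat local map and a surjection of local rings whose kernel is generated by a regular sequence. The \emph{CI-dimension} of a nonzero finitely generated $R$-module $M$ is the infimum of $\pd_Q(R'\otimes_RM)-\pd_Q(R')$ over all quasi-deformations. It is nonnegative.
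\end{defn}

\begin{fact}\label{factop}
Let $t_1,\ldots,t_r$ be a regular sequence in a local ring $Q$, and let $M$ be a finitely generated module over $R'=Q/(t_1,\ldots,t_r)$. Lift the differential of a free resolution of $M$ to $Q$, and write the square of the lift as $\sum t_i\chi_i$. The $\chi_i$ induce commuting operators of degree $2$ on $\Ext_{R'}(M,k_Q)$; see~\cite{Ei}. If $\pd_Q(M)<\infty$, then this module is finitely generated over $k_Q[\chi_1,\ldots,\chi_r]$; see~\cite{Gu} and~\cite[9.1.4]{IFR}.
\end{fact}

\section{Weak Functoriality without Separability}\label{sec3}

We first show that $N(R')$ can be made to avoid any finite-dimensional subspace. The case $N(R')=0$ gives formally smooth factorizations, for which compare~\cite[$0_{\rm IV}$, \S22.2]{EGA1} and~\cite{AT}.

\begin{lem}\label{lemavoid}
Let $\vf\colon R\to S$ be local with $S$ complete, and let $Y\subseteq E(k)$ be finite-dimensional. Then $\vf$ has a Cohen factorization $R\to R'\to S$ with $N(R')\cap Y=0$.
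\end{lem}

\begin{proof}
Choose a finite-dimensional subspace $F\subseteq\Omega_k$ with $Y\subseteq F\otimes_kL$, and a projection $\pi\colon\Omega_k\to F$. Set $U=F\otimes_kk_S$, and let $\delta\colon R\to k\to U$ be the derivation defined by $\pi$. Then $(\vf,\delta)$ is a local homomorphism from $R$ to the trivial extension $S\ltimes U$. Take a Cohen factorization $R\to R'\to S\ltimes U$. Projecting to $S$ gives a Cohen factorization of $\vf$. Projecting to $U$ gives a derivation $R'\to U$ that extends $\delta$ and kills $\m R'$. Hence $\pi\otimes L$ factors through $E(R'/\m R')$, so it vanishes on $N(R')$. But it is injective on $Y$.
\end{proof}

The next result supplies the center of the grid. Neither $A_1$ nor $A_2$ is assumed to be formally smooth over $R$.

\begin{prop}\label{propamal}
Let $R\to A_1$ and $R\to A_2$ be weakly regular. Let $W$ be a complete local ring with residue field $L$, and let $h_i\colon A_i\to W$ be local maps that agree on $R$. Assume that
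$$N(A_1)\cap\Up(A_2)=0=N(A_2)\cap\Up(A_1).$$
Then there are a surjection $T\to W$ of complete local rings and weakly regular maps $g_i\colon A_i\to T$ that lift the $h_i$ and agree on $R$.
\end{prop}

\begin{proof}
Step 1: reduction to regular rings. By Fact~\ref{factAFH}(a) we may assume that $R$, $A_1$, and $A_2$ are complete. Take a Cohen factorization $Z\to P_0\to R$, and write $R=P_0/I$. Fact~\ref{factAFH}(c) gives weakly regular maps $f_i\colon P_0\to P_i$ with $P_i$ complete and $P_i/IP_i\cong A_i$. The closed fibers have not changed, so the hypothesis holds for the $P_0$-algebras $P_i$. If $P\to W$ solves the problem for them, then $T=P/IP$ solves the original one. We therefore work with the $P_i$, which are weakly regular over $Z$. We keep the names $h_i$ for the maps $P_i\to W$, and we also write $f_i$ for $E(f_i)$.

Step 2: linear algebra. Suppose that $\omega\in E(P_0)$ satisfies $f_1\omega\in V(P_1)$ and $f_2\omega=0$. We claim that $\omega=0$. Its image in $E(k)$ lies in $\Up(P_1)\cap N(P_2)=0$, so $\omega\in V(P_0)$. The map $f_2$ is injective on $V(P_0)$ by Fact~\ref{factdiff}(d), and the claim follows. The same holds with the indices exchanged. Consequently,
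\begin{equation}\label{eqinj}
(f_1,-f_2)\colon E(P_0)\to E(P_1)\oplus E(P_2)\quad\text{is injective,}
\end{equation}
and each $V(P_i)$ injects into the cokernel $C$ of this map.

Step 3: enlarging $W$. Choose a linear map from $C$ to a finite-dimensional space $U$ that is injective on the sum of the images of $V(P_1)$ and $V(P_2)$. It defines derivations $\delta_i\colon P_i\to U$ that agree on $P_0$. The local homomorphisms
$$(h_i,\delta_i)\colon P_i\to W\ltimes U$$
agree on $P_0$, and they induce injections $V(P_i)\to V(W\ltimes U)=V(W)\oplus U$. Since $W\ltimes U$ surjects onto $W$, we may replace $W$ by it. So assume that each $V(h_i)$ is injective.

Step 4: successive approximation. Take a Cohen factorization $Z\to P\to W$. Set $J=\Ker(P\to W)$ and $J_n=\m_P^nJ$. Every lift $P_i\to P$ of $h_i$ is injective on $V(P_i)$, hence weakly regular by Fact~\ref{factdiff}(d). It remains to find lifts that agree on $P_0$. We construct lifts $g_{i,n}$ such that
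$$g_{1,n}f_1\equiv g_{2,n}f_2\pmod{J_n}\qquad\text{and}\qquad g_{i,n+1}\equiv g_{i,n}\pmod{J_n}.$$
For $n=0$ any lifts will do, and they exist by Fact~\ref{factdiff}(c) over $Z$.

Suppose that the $g_{i,n}$ are given. The ideal $J_n/J_{n+1}$ of $P/J_{n+1}$ is an $L$-vector space of square zero. Thus $g_{1,n}f_1-g_{2,n}f_2$ induces a derivation $P_0\to J_n/J_{n+1}$. By~\eqref{eqinj} it has the form $\varepsilon_1f_1-\varepsilon_2f_2$ for derivations $\varepsilon_i\colon P_i\to J_n/J_{n+1}$. The maps $g_{i,n}-\varepsilon_i\colon P_i\to P/J_{n+1}$ are local homomorphisms that agree on $P_0$. Lift them to maps $g_{i,n+1}\colon P_i\to P$, again by Fact~\ref{factdiff}(c).

As $P$ is complete, the limits $g_i=\lim_n g_{i,n}$ exist. They are local homomorphisms that lift the $h_i$, and $g_1f_1=g_2f_2$.
\end{proof}

Now we build grids. The use of a fiber product follows~\cite{AFH} and~\cite{NS}.

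\begin{prop}\label{propgrid}
Consider a square~\eqref{eqsq} with $\wti S$ complete. Fix regular factorizations $R\to R'\to S$ and $R\to R''\to\wti R$ of $\vf$ and $\alpha$ such that
$$N(R')\cap\Up_\alpha=0=N(R'')\cap\Up_\vf.$$
Then they extend to a grid. If $N(R')=0$, one may also prescribe a Cohen factorization of $\wti\vf$. If $N(R'')=0$, one may also prescribe one of $\beta$. If both spaces vanish, one may prescribe both.
\end{prop}

\begin{proof}
Let $B=\wti R'$ if a factorization $\wti R\to\wti R'\to\wti S$ is prescribed, and let $B=\wti S$ otherwise. Likewise let $C=S'$ if $S\to S'\to\wti S$ is prescribed, and let $C=\wti S$ otherwise. By Fact~\ref{factAFH}(d), the ring $W=B\times_{\wti S}C$ is a complete local $R$-algebra with residue field $L$.

The map $R'\to\wti S$ lifts to an $R$-algebra map $R'\to B$: either $B=\wti S$, or $N(R')=0$ and Fact~\ref{factdiff}(c) applies. Together with $R'\to S\to C$, this defines an $R$-algebra map $R'\to W$. Symmetrically, there is an $R$-algebra map $R''\to W$ whose first component is $R''\to\wti R\to B$. Since $\Up(R')=\Up_\vf$ and $\Up(R'')=\Up_\alpha$, Proposition~\ref{propamal} gives a surjection $T\to W$ and weakly regular lifts $R'\to T\from R''$ that agree on $R$.

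If $\wti R'$ is prescribed, then the surjection $T\to B=\wti R'$ makes the lower left square of the grid commute. If not, set $\wti R'=T\otimes_{R''}\wti R$. This quotient of $T$ is weakly regular over $\wti R$, and $T\to\wti S$ factors through it. Treat $S'$ in the same way, setting $S'=T\otimes_{R'}S$ if it is not prescribed. Both paths around the lower right square equal $T\to W\to\wti S$, so we have a grid.
\end{proof}

All the necessary conditions in Theorem~\ref{thmA} come from one family of squares.

\begin{constr}\label{constrtest}
Fix a square of fields as in Theorem~\ref{thmA} and derivations $D_0,D_1,\ldots$ from $k$ to $k$. Set $D=\sum_nD_nx^n\colon k\to\power kx$. Then $a\mapsto a+D(a)y$ is a ring homomorphism $k\to\power k{x,y}/(y^2)$. It lifts to $\power k{x,y}$ by Fact~\ref{factdiff}(c) over the prime field. Let $\alpha$ be such a lift followed by the inclusion in $\power{\wti k}{x,y}$. We obtain a commutative square
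$$\xymatrix{
k\ar[r]^{\vf}\ar[d]_{\alpha}&l\ar[d]^{\beta}\\
\power{\wti k}{x,y}\ar[r]^-{\wti\vf}&\power Lx}$$
with the given square of residue fields. Here $\beta$ is the inclusion of constants, and $\wti\vf$ is the natural map that sends $y$ to $0$. We view $D$ as an $L$-linear map $E(k)\to\power Lx$.
\end{constr}

\begin{lem}\label{lemtest}
In Construction~\ref{constrtest}, let $k\to R'\to l$ and $\power{\wti k}{x,y}\to\wti R'\to\power Lx$ be Cohen factorizations of $\vf$ and $\wti\vf$. Assume that there is a homomorphism $\gamma\colon R'\to\wti R'$ compatible with $\alpha$ and $\beta$. Then $D$ vanishes on $N(R')\cap\Up_\alpha$. If the second factorization is the natural one through $\power L{x,y}$, then $D$ vanishes on $N(R')$.
\end{lem}

\begin{proof}
The ring $\wti R'$ is complete and regular, it contains a field, and $x,y$ is part of a regular system of parameters. So it is a power series ring over a field, with $y$ among the variables. In the natural case, use the natural presentation. Let $\partial\colon\wti R'\to\power Lx$ be $\partial/\partial y$ followed by the given surjection. This is a derivation with $\partial(y)=1$. Let $\partial_0$ be its restriction to the constants $\wti k$ of $\power{\wti k}{x,y}$. In the natural case $\partial_0=0$. Since $y$ acts as zero on $\power Lx$, we have
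$$\partial(\alpha(a))=\partial_0(a)+D(a)\qquad\text{for }a\in k.$$

The rings $R'$ and $\wti k$ both act on $\power Lx$ through the field of constants $L$. Thus $\partial\gamma$ and $\partial_0$ define $L$-linear maps on $E(R')$ and $E(\wti k)$. By the display, $D$ is the difference of their compositions with the natural maps from $E(k)$. The first composition vanishes on $N(R')$, and the second vanishes on $\Up_\alpha$.
\end{proof}

\begin{para}[Proof of Theorem~\ref{thmA}]\label{proofA}
Assume (ii). We prove the final statement of the theorem. The rings $R'$ and $R''$ that we choose are complete, so this also gives (i).

If $\vf\in\Sigma$, use the prescribed factorization $R\to R'\to S$. If not, use Lemma~\ref{lemavoid}, with $Y=\Up_\vf$ when $\wti\vf\in\Sigma$ and with $Y=\Up_\vf\cap\Up_\alpha$ otherwise. Recall that $N(R')\subseteq\Up_\vf$. In each case, (1) and (2) give $N(R')\cap\Up_\alpha=0$, and they give $N(R')=0$ if $\wti\vf\in\Sigma$. Choose $R''$ symmetrically, using (1) and (3), and apply Proposition~\ref{propgrid}.

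Assume (i). The coordinate functions of a basis of $\Omega_k$ are derivations $k\to k$ that separate the points of $E(k)$. Hence, given a subspace $Y\subseteq E(k)$, we can choose the $D_n$ in Construction~\ref{constrtest} so that $D(Y)\neq0$ if $Y\neq0$, and so that $D(Y)$ is infinite-dimensional if $Y$ is. For the latter, take the $D_n$ with linearly independent restrictions to $Y$.

Apply (i) to the resulting square. Prescribe $k\to l\to l$ if $\vf\in\Sigma$, the natural factorization through $\power L{x,y}$ if $\wti\vf\in\Sigma$, and any Cohen factorizations of the other maps in $\Sigma$. The middle column of the grid is a map $\gamma$ as in Lemma~\ref{lemtest}. The space $N(R')$ has finite codimension in $\Up_\vf$ by Fact~\ref{factdiff}(a), and it equals $\Up_\vf$ if $\vf\in\Sigma$.

First take $Y=\Up_\vf\cap\Up_\alpha$. By Lemma~\ref{lemtest}, the space $D(Y)$ is finite-dimensional, and it is zero if $\vf\in\Sigma$. So the same holds for $Y$. If $\wti\vf\in\Sigma$, the same argument with $Y=\Up_\vf$ proves (2). Transposing squares and grids exchanges $\vf$ with $\alpha$ and $\wti\vf$ with $\beta$. This gives the rest of (1), and (3).
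\qed
\end{para}

\begin{ex}\label{exnone}
Let $p>0$, let $k=\mathbb F_p(t_0,t_1,\ldots)$, and let $L$ be its perfect closure. Consider the square
$$\xymatrix{
k\ar[r]^{\vf}\ar[d]_{t_n\mapsto t_n+x^ny}&L\ar[d]\\
\power L{x,y}\ar[r]^-{\wti\vf}&\power Lx}$$
in which $\wti\vf$ kills $y$. Here $\Up_\vf=\Up_\alpha=E(k)$ and $D(dt_n)=x^n$. By Lemma~\ref{lemtest} and Fact~\ref{factdiff}(a), no Cohen factorization of $\vf$ maps compatibly to any Cohen factorization of $\wti\vf$.
\end{ex}

\begin{disc}
The statement of~\cite[Theorem A]{NS} also calls the middle row and column minimal. This requires a further hypothesis. For instance, let the four corners and $R',R'',S'$ all equal $k$, and let $\wti R'=\power kX$. Then $T$ surjects onto $\power kX$, so $R''\to T\to S'$ is not minimal. The next result identifies when minimal outer factorizations suffice.
\end{disc}

\begin{prop}\label{propmin}
For a square of fields as in Theorem~\ref{thmA}, the following conditions are equivalent.
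\begin{enumerate}[\rm(i)]
\item For every square~\eqref{eqsq} with these residue fields and with $\wti S$ complete, any minimal regular factorizations of $\vf,\alpha$ and minimal Cohen factorizations of $\wti\vf,\beta$ extend to a grid whose middle row and column are minimal.
\item The extension $k\to L$ is separable.
\end{enumerate}
\end{prop}

\begin{proof}
Assume (ii). Then Fact~\ref{factdiff}(c) applies to every weakly regular $R$-algebra below. Note that a regular factorization $A\to A'\to B$ of local $R$-algebras is minimal if and only if $\Ker(V_R(A')\to V_R(B))$ lies in the image of $V_R(A)$.

Set $X=V_R(S')$ and $Y=V_R(\wti R')$, and let $X_0,Y_0$ be the kernels of their surjections onto $V_R(\wti S)$. Set
$$F=X\times_{V_R(\wti S)}Y\qquad\text{and}\qquad W=S'\times_{\wti S}\wti R'.$$
Each element of $F$ comes from $\m_W$, because $\m_{S'}^2+\m S'$ surjects onto $\m_{\wti S}^2+\m\wti S$. Take a minimal Cohen factorization $R\to T_0\to L$, so that $\m_{T_0}=\m T_0$. Lift $T_0\to L$ to an $R$-algebra map $T_0\to W$. Extend this to a power series ring $T$ over $T_0$, sending the variables to elements of $\m_W$ that give a basis of $F$. Then $V_R(T)=F$. The maps $T\to S'$ and $T\to\wti R'$ are surjective, by Nakayama's lemma and completeness.

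By minimality and Fact~\ref{factdiff}(d), the space $V_R(R')\cong V_R(S)$ is a subspace of $X$ that contains $X_0$. Lift $R'\to S\to S'$ to an $R$-algebra map $g\colon R'\to T$. Every such lift is weakly regular by Fact~\ref{factdiff}(d). On $X_0$, the map $V_R(g)$ has the form $\xi\mapsto(\xi,\lambda\xi)$ for a linear map $\lambda\colon X_0\to Y_0$. Since $l$ is separable over $k$, the ring $R'/(\m_{R'}^2+\m R')$ has a coefficient field containing $k$. So $\lambda$ extends to an $R$-linear derivation $\lambda\colon R'\to Y_0$.

Set $J=\Ker(T\to S')$ and $J_1=J\cap(\m_T^2+\m T)$. Then $J/J_1=0\times Y_0\subseteq F$. Replace $g$ by an $R$-algebra lift of $g-\lambda\colon R'\to T/J_1$. The new $g$ still lifts $R'\to S'$, and the image of $V_R(g)$ now contains $X_0\times0=\Ker(F\to Y)$. Thus $R'\to T\to\wti R'$ is minimal. The symmetric construction of $R''\to T$ completes the grid.

Now assume (i). The two factorizations specified in~\ref{proofA} are minimal, so the argument there shows that $l$ and $\wti k$ are separable over $k$. Suppose that $L$ is not. Then some derivation $k\to L$ does not extend to $L$. It does extend to a derivation $D\colon\wti k\to L$. Take
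$$R=\power kx,\quad R'=S=\power lx,\quad R''=\wti R=\power{\wti k}x,\quad S'=\wti R'=\power Lx,\quad\wti S=L.$$
All maps are the natural ones except for $\wti R\to\wti R'$, which fixes $x$ and restricts on $\wti k$ to a lift of $a\mapsto a+D(a)x\bmod x^2$. These factorizations are minimal. In a grid as in (i), the ring $T$ is regular of dimension one, so it maps isomorphically to $S'$ and $\wti R'$. The resulting $R$-algebra isomorphism $S'\to\wti R'$ induces the identity on residue fields. Modulo $x^2$, it is given on constants by $a\mapsto a+D'(a)x$, where $D'$ is a derivation of $L$ that extends $D|_k$. This is a contradiction.
\end{proof}

\section{Properties of Homomorphisms in a Square}\label{sec4}

For Theorem~\ref{thmB} no grid is needed, because both $\vf$ and $\wti\vf$ can be compared with the diagonal.

\begin{para}[Proof of Theorem~\ref{thmB}]\label{proofB}
Let P be one of the five properties. By Facts~\ref{factAFH}(a) and~\ref{factP}, we may assume that $S$ and $\wti S$ are complete.

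Take a Cohen factorization $R\to R'\to S$ of $\vf$. Fact~\ref{factAFH}(c) gives a weakly regular map $R'\to T$ with $T$ complete and $T\otimes_{R'}S\cong\wti S$. Then $R\to T\to\wti S$ is a Cohen factorization of $\beta\vf$, and
$$\RHom_T(\wti S,T)\simeq T\otimes_{R'}\RHom_{R'}(S,R').$$
Each condition in Fact~\ref{factP} is preserved and reflected by the faithfully flat base change $R'\to T$. So $\vf$ is P if and only if $\beta\vf$ is P.

Next take a Cohen factorization $\wti R\to\wti R'\to\wti S$ of $\wti\vf$. As $\alpha$ is weakly regular, $R\to\wti R'\to\wti S$ is a Cohen factorization of $\wti\vf\alpha=\beta\vf$ with the same surjection. So $\wti\vf$ is P if and only if $\beta\vf$ is P.
\qed
\end{para}

\section{Proof of Theorem~\ref{thmC}}\label{sec5}

We construct a free algebra over $\power k{x,y}/(x^2,y^3)$ that deforms when either one of the two relations is dropped. An obstruction prevents dropping both, and the main point is that it survives every flat local extension.

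\begin{constr}\label{constrR}
Let $k$ be a field of characteristic $p\geq0$, with prime field $k_0$. In $P=\mathbb Z_{(p)}[x,y,u,v,a,b,c]$, set $z=xy$, $w=xy^2$, and
$$g_1=ua-zb,\qquad g_2=vb-wc,\qquad g_3=va.$$
These satisfy
\begin{equation}\label{eqsyz}
vg_1+zg_2-ug_3=-x^2y^3c.
\end{equation}
Give $u,v,a,b,c$ the weights $1,1,1,2,3$, and give $x,y$ weight $0$. Then the $g_i$ are homogeneous. Let $\fw$ be the ideal generated by the monomials in $u,v,a,b,c$ of weight at least $4$. Set
$$I_0=(p,x^2,y^3)+(a,b,c)^2,\qquad I_1=(g_1,g_2,g_3)+(u,v)\fw,\qquad I=I_0+I_1.$$
For a nonzero quotient $B$ of $\power k{x,y}/(x^2y^3)$, set
$$A(B)=B[u,v,a,b,c]/\bigl((a,b,c)^2+I_1\bigr).$$
Finally, set $\Lambda=\power k{x,y}/(x^2,y^3)$ and $R=A(\Lambda)\cong k\otimes_{k_0}P/I$.
\end{constr}

\begin{lem}\label{lemfree}
The ring $A(B)$ is local, and it is free of rank $22$ over $B$.
\end{lem}

\begin{proof}
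Let $G$ be the free $B$-module on the symbols $a$, $u^ib$, and $u^iv^jc$ for $i,j\geq0$. Let $u$ and $v$ act by raising exponents, except that
$$u\cdot a=zb,\qquad v\cdot a=0,\qquad v\cdot u^ib=w\,u^ic.$$
The two operators commute on $a$ because $zw=0$ in $B$, and they clearly commute on the other symbols. The $B[u,v]$-module with generators $a,b,c$ and relations $g_1,g_2,g_3$ surjects onto $G$. It is spanned over $B$ by the listed monomials, so it equals $G$.

Thus $A(B)$ is the quotient of $B[u,v]\ltimes G$ by the image of $(u,v)\fw$, which is the part of weight at least $5$. A basis consists of the $u^iv^j$ with $i+j\leq4$, together with $a,b,ub,u^2b,c,uc,vc$. The ring is local because $u,v,a,b,c$ are nilpotent.
\end{proof}

\begin{lem}\label{lemideal}
Consider the ideals $\fa=(x,y,u,v,a,b)$ and $\fb=(u,v,z)$ of $P$.
\begin{enumerate}[\rm(a)]
\item If $r_1,r_2,r_3\in P$ and $vr_1+zr_2-ur_3\in I$, then each $r_i$ is in $\fa+I$.
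\item One has $I\cap\fb\subseteq I_1+\fa I$.
\end{enumerate}
\end{lem}

\begin{proof}
(a) Since $w=yz$, each $g_i$ is in $\fa\fb$. Also $\fw\subseteq\fa+(c^2)$. Hence $I+\fa\fb=I_0+\fa\fb$. Modulo $p$, this is a monomial ideal that contains none of
$$v,\quad vc,\quad xy,\quad xyc,\quad u,\quad uc.$$
Now $P/(\fa+I)=k_0[c]/(c^2)$, so $r_i\equiv\lambda_i+\mu_ic$ modulo $\fa+I$ for some $\lambda_i,\mu_i\in\mathbb Z_{(p)}$. Then
$$v(\lambda_1+\mu_1c)+xy(\lambda_2+\mu_2c)-u(\lambda_3+\mu_3c)\in I+\fa\fb.$$
This forces all $\lambda_i$ and $\mu_i$ to vanish in $k_0$.

(b) As $I_1\subseteq\fb$, we have $I\cap\fb=I_1+(I_0\cap\fb)$. Comparing monomials shows that
$$I_0\cap\fb=p\fb+(u,v)I_0+(x^2y,xy^3)+xy(a,b,c)^2,$$
and this ideal is contained in $\fa I_0$.
\end{proof}

\begin{prop}\label{propobs}
Let $R\to R'\from Q$ be a quasi-deformation, and set $K=\Ker(Q\to R')$ and $\n=\m_Q$. Lift the map $P\to R\to R'$ to $P\to Q$ by lifting the images of the variables. Then $x^2\in\n K$ or $y^3\in\n K$.
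\end{prop}

\begin{proof}
We have $IQ\subseteq K$. Set $\fc=\fa Q+K$. The module $K/K^2$ is free over $R'$, hence flat over $P/I$.

Suppose that $e_1,e_2,e_3\in K$ and $ve_1+ze_2-ue_3\in K^2$. The equational criterion for flatness~\cite[7.6]{Mat} gives finitely many $\kappa_j\in K$ and $r_{ij}\in P$ such that
\begin{equation}\label{eqflat}
e_i\equiv\sum_jr_{ij}\kappa_j\pmod{K^2}\qquad\text{and}\qquad h_j:=vr_{1j}+zr_{2j}-ur_{3j}\in I.
\end{equation}
Lemma~\ref{lemideal}(a) shows that each $r_{ij}$ maps into $\fc$. Hence $e_1,e_2,e_3\in\fc K$.

This applies to the triple $(g_1,g_2,g_3)$, by~\eqref{eqsyz} and the fact that $x^2,y^3\in K$. It also applies to $(u\mu,0,v\mu)$ for each $\mu\in\fw$. Therefore $I_1Q\subseteq\fc K$, and Lemma~\ref{lemideal}(b) gives
$$(I\cap\fb)Q\subseteq\fc K.$$
Now substitute~\eqref{eqflat} for the triple $(g_1,g_2,g_3)$ into~\eqref{eqsyz}. Each $h_j$ is in $I\cap\fb$, so
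\begin{equation}\label{eqkey}
-x^2y^3c\in\sum_jh_j\kappa_j+\fb K^2\subseteq\fc K^2.
\end{equation}

Since $K$ is generated by a regular sequence, $\bigoplus_{n\geq0}K^n/\fc K^n$ is a polynomial ring over $Q/\fc$. Let $\ell_1$ and $\ell_2$ be the linear forms defined by $x^2$ and $y^3$. Then~\eqref{eqkey} says that $c\,\ell_1\ell_2=0$. If neither $x^2$ nor $y^3$ is in $\n K$, then both forms are nonzero modulo $\n$. In that case $\ell_1\ell_2$ has a unit coefficient, so $c=0$ in $Q/\fc$. This is impossible, because $Q/\fc=R'/\fa R'$ is faithfully flat over $P/(\fa+I)=k_0[c]/(c^2)$.
\end{proof}

\begin{para}[Proof of Theorem~\ref{thmC}]\label{proofC}
Let $R$ be as in Construction~\ref{constrR}. By Lemma~\ref{lemfree}, it is an artinian local ring that is free over $\Lambda$. Set
$$Q_1=A\bigl(\power k{x,y}/(y^3)\bigr)\qquad\text{and}\qquad Q_2=A\bigl(\power k{x,y}/(x^2)\bigr).$$
The same lemma shows that $x$ is $Q_1$-regular and $y$ is $Q_2$-regular. We have $R=Q_1/(x^2)$ and $R/xR=Q_1/(x)$, and both have projective dimension $1$ over $Q_1$. So $\cidim_R(R/xR)=0$. Likewise $R=Q_2/(y^3)$ and $R/yR=Q_2/(y)$, so $\cidim_R(R/yR)=0$.

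Let $R\to R'\from Q$ be any quasi-deformation, with notation as in Proposition~\ref{propobs}. As $R'$ is flat over $\Lambda$, the minimal free resolutions of $R'/xR'$ and $R'/yR'$ are
$$\cdots\xrightarrow{x}R'\xrightarrow{x}R'\xrightarrow{x}R'\qquad\text{and}\qquad
\cdots\xrightarrow{y}R'\xrightarrow{y^2}R'\xrightarrow{y}R'.$$
The squares of the lifted differentials are multiplication by $x^2$ and by $y^3$. Suppose that $x^2\in\n K$. Then the operators of Fact~\ref{factop} act as zero on $\Ext_{R'}(R'/xR',k_Q)$, which is nonzero in every degree $n\geq0$. Hence $\pd_Q(R'/xR')=\infty$. In the same way, $y^3\in\n K$ implies that $\pd_Q(R'/yR')=\infty$. By Proposition~\ref{propobs}, one of the two cases occurs. Thus $R'\otimes_R(R/xR\oplus R/yR)$ has infinite projective dimension over $Q$ for every quasi-deformation.
\qed
\end{para}

\begin{disc}
The two-out-of-three property fails in each of the three positions. Set $M_1=R/xR$ and $M_2=R/yR$. In addition to the split sequence with middle term $M_1\oplus M_2$, there are exact sequences
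$$0\to yR\to M_1\oplus R\to M_1\oplus M_2\to0,\qquad
0\to M_1\oplus yR\to M_1\oplus R\to M_2\to0.$$
For a fixed quasi-deformation, $\pd_Q(R')$ is finite, so $R'\otimes_RyR$ has finite projective dimension over $Q$ exactly when $R'\otimes_RM_2$ does. Therefore $yR$, $M_2$, and $M_1\oplus R$ have finite CI-dimension, while $M_1\oplus M_2$ and $M_1\oplus yR$ do not.
\end{disc}

\begin{disc}
The module $M=\Lambda/x\Lambda\oplus\Lambda/y\Lambda$ has finite projective dimension over $\power k{x,y}$, but $R\otimes_\Lambda M$ has infinite CI-dimension. So the quasi-deformations $\Lambda\to\Lambda\from\power k{x,y}$ and $\Lambda\to R\from R$ cannot be merged over a flat local extension of $R$ in the manner of~\cite[Theorem C(b)]{NS}. Thus the weakly Cohen hypothesis there cannot be weakened to flatness, even when the residue field extensions are trivial. By contrast, finite CI-dimension does ascend along flat local maps that are essentially of finite type with complete intersection closed fiber, by a result of Sather-Wagstaff and Sharif~\cite[Theorem 3.1]{SS}.
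\end{disc}

\begin{thebibliography}{99}

\bibitem{AT}
D.~Abramovich and M.~Temkin, \emph{Luna's fundamental lemma for diagonalizable groups}, arXiv:1505.00754.

\bibitem{An}
Y.~Andr\'e, \emph{Weak functoriality of Cohen-Macaulay algebras}, J. Amer. Math. Soc. \textbf{33} (2020), 363--380.

\bibitem{IFR}
L.~L. Avramov, \emph{Infinite free resolutions}, Six lectures on commutative algebra, Progr. Math., vol.~166, Birkh\"auser, Basel, 1998, pp.~1--118.

\bibitem{Av}
L.~L. Avramov, \emph{Locally complete intersection homomorphisms and a conjecture of Quillen on the vanishing of cotangent homology}, Ann. of Math. (2) \textbf{150} (1999), 455--487.

\bibitem{AF}
L.~L. Avramov and H.-B. Foxby, \emph{Ring homomorphisms and finite Gorenstein dimension}, Proc. London Math. Soc. (3) \textbf{75} (1997), 241--270.

\bibitem{AFH}
L.~L. Avramov, H.-B. Foxby, and B.~Herzog, \emph{Structure of local homomorphisms}, J. Algebra \textbf{164} (1994), 124--145.

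\bibitem{AGP}
L.~L. Avramov, V.~N. Gasharov, and I.~V. Peeva, \emph{Complete intersection dimension}, Inst. Hautes \'Etudes Sci. Publ. Math. \textbf{86} (1997), 67--114.

\bibitem{Ei}
D.~Eisenbud, \emph{Homological algebra on a complete intersection, with an application to group representations}, Trans. Amer. Math. Soc. \textbf{260} (1980), 35--64.

\bibitem{Fr}
A.~Frankild, \emph{Quasi Cohen-Macaulay properties of local homomorphisms}, J. Algebra \textbf{235} (2001), 214--242.

\bibitem{EGA1}
A.~Grothendieck, \emph{\'El\'ements de g\'eom\'etrie alg\'ebrique IV, premi\`ere partie}, Inst. Hautes \'Etudes Sci. Publ. Math. \textbf{20} (1964).

\bibitem{EGA4}
A.~Grothendieck, \emph{\'El\'ements de g\'eom\'etrie alg\'ebrique IV, quatri\`eme partie}, Inst. Hautes \'Etudes Sci. Publ. Math. \textbf{32} (1967).

\bibitem{Gu}
T.~H. Gulliksen, \emph{A change of ring theorem with applications to Poincar\'e series and intersection multiplicity}, Math. Scand. \textbf{34} (1974), 167--183.

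\bibitem{IS}
S.~Iyengar and S.~Sather-Wagstaff, \emph{G-dimension over local homomorphisms. Applications to the Frobenius endomorphism}, Illinois J. Math. \textbf{48} (2004), 241--272.

\bibitem{Mat}
H.~Matsumura, \emph{Commutative ring theory}, Cambridge Stud. Adv. Math., vol.~8, Cambridge University Press, 1989.

\bibitem{NS}
S.~Nasseh and S.~Sather-Wagstaff, \emph{Cohen factorizations: weak functoriality and applications}, J. Pure Appl. Algebra \textbf{219} (2015), 622--645. Statements and numbering refer to arXiv:1205.2119.

\bibitem{SS}
K.~A. Sather-Wagstaff and T.~Sharif, \emph{Andr\'e-Quillen homology and ascent of complete intersection flat dimensions}, arXiv:2508.07097.

\end{thebibliography}

\end{document}
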